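\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\set}[2]{\{\,{#1} \mid {#2} \,\}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hG}{\hat{\Gamma}}
\DeclareMathOperator{\CAT}{CAT}

\begin{document}

\title[A short proof of Tran's theorem]{A short proof of Tran's theorem on boundaries of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a relatively hyperbolic group $(G,\PP)$ act properly and cocompactly on a $\CAT(0)$ or $\delta$--hyperbolic space $X$. Tran proved that collapsing the limit set of each peripheral coset turns $\partial X$ into the relative boundary $\partial(G,\PP)$. We give a short proof that covers both kinds of space at once. It starts from the definition of relative hyperbolicity and rests on one inequality for weighted paths in a hyperbolic graph, which we prove by induction on the length of a loop.
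\end{abstract}

\maketitle

\section{Introduction}

Relatively hyperbolic groups go back to Gromov \cite{Gro87}. Following Farb \cite{Far98} and Bowditch \cite{Bow12}, one may define them by asking that the coned off Cayley graph $\hG$ be hyperbolic and fine. From this graph Bowditch built a compact space $\partial(G,\PP)$, the relative boundary. When $G$ also acts properly and cocompactly on a $\CAT(0)$ or $\delta$--hyperbolic space $X$, it has a second boundary $\partial X$. Tran determined how the two are related.

\begin{main}[Tran, \cite{Tra13}]
Let $G$ be a finitely generated group that is hyperbolic relative to $\PP$. Suppose $G$ acts properly and cocompactly by isometries on a space $X$ that is $\CAT(0)$ or $\delta$--hyperbolic. Then the quotient of $\partial X$ in which the limit set of each peripheral coset is collapsed to a point is $G$--equivariantly homeomorphic to $\partial(G,\PP)$.
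\end{main}

For example, the fundamental group of a once punctured torus acts on a tree whose boundary is a Cantor set. Each coset of the cusp subgroup has two limit points, and gluing these pairs produces a circle.

Several proofs are known when $X$ is hyperbolic. That case follows from the work of Gerasimov \cite{Ger12} and Gerasimov--Potyagailo \cite{GP13} on Floyd maps, and also from that of Matsuda--Oguni--Yamagata \cite{MOY}. Manning \cite{Man} deduced it from Yaman's dynamical characterization of relative hyperbolicity, and Spriano \cite{Spr} from hierarchical hyperbolicity. Abbott--Behrstock--Russell \cite{ABR} proved an analogue for hierarchically hyperbolic boundaries. For $\CAT(0)$ spaces, the only proof we know of is Tran's. He matches rays of $X$ with geodesics of $\hG$ by diagonal arguments, and checks continuity of the resulting map in four cases. He relies on Osin's theorem on relative triangles \cite{Osi06}, on the quasiconvexity and bounded penetration of peripheral cosets due to Dru\c{t}u--Sapir \cite{DS05}, and on Hruska's comparison of quasigeodesics with relative geodesics \cite{Hru10}.

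We use none of these results. Apart from textbook facts in \cite{BH99}, we quote only the basic properties of Bowditch's compactification of a fine hyperbolic graph (Lemma~\ref{bowditch}). The proof has three steps.
\begin{enumerate}
\item If the edges of a hyperbolic graph carry weights that are nearly constant on each short circuit, then a geodesic weighs at most three times as much as any path with the same endpoints (Proposition~\ref{weights}).
\item Hence a quadrilateral with three sides in $\hG$ and one side in $X$ satisfies a thinness condition in the metric of $X$ (Proposition~\ref{quad}).
\item Fix $o\in X$, and define $f\colon\partial X\to\partial(G,\PP)$ by $f(\lim g_no)=\lim g_n$. Step (2) shows that $f$ is well defined and identifies its fibers. Continuity, equivariance and surjectivity follow formally from the definition.
\end{enumerate}

Several of the ideas have earlier sources. Step (1) is an inequality of Gehring--Hayman type. Bonk--Heinonen--Koskela \cite[Theorem 5.1]{BHK01} proved such an inequality in hyperbolic spaces for weights that vary slowly with distance, a condition that our weights violate at the cone vertices. Our weights are modeled on those of Floyd \cite{Flo80}, and the observation that a distant geodesic has small weight is Karlsson's lemma \cite{Kar03}. The closest earlier work in method is that of Gerasimov \cite{Ger12}, who compared Floyd metrics on graphs such as $\hG$ with Bowditch's topology by means of uniform structures. Step (2) is a relative of his generalized Karlsson lemma, and when two sides of the quadrilateral are points it is essentially Hruska's Lemma 8.8 in \cite{Hru10}. What we contribute is the direct inductive proof of (1) and the short route from there to the whole theorem.

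\section{Some facts about $\CAT(0)$ spaces and $\delta$--hyperbolic spaces}

In this section $X$ is a proper geodesic space that is $\CAT(0)$ or $\delta$--hyperbolic, and $[x,y]$ denotes any geodesic segment from $x$ to $y$.

\begin{defn}
The \emph{boundary} $\partial X$ is the set of geodesic rays in $X$ modulo finite Hausdorff distance. We give $\overline{X}=X\cup\partial X$ its usual topology.
\end{defn}

The following facts can be found in Chapters II.8 and III.H.3 of \cite{BH99}. The space $\overline X$ is compact and metrizable, and isometries of $X$ extend to homeomorphisms of $\overline X$. Each point of $X$ is joined to each point of $\partial X$ by a ray. A sequence that leaves every bounded set, while staying within bounded distance of a ray, converges to the class of that ray.

\begin{lem}\label{escape}
If two sequences $(x_n)$ and $(y_n)$ in $X$ converge to the same point $\xi\in\partial X$, then $d_X\bigl(p,[x_n,y_n]\bigr)\to\infty$ for every $p\in X$.
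\end{lem}

\begin{proof}
By the triangle inequality, this distance is at least the Gromov product
\[(x_n|y_n)_p=\tfrac12\bigl(d_X(p,x_n)+d_X(p,y_n)-d_X(x_n,y_n)\bigr).\]
If $X$ is hyperbolic, the product tends to infinity by the description of $\partial X$ in terms of sequences. If $X$ is $\CAT(0)$, fix $t>0$ and let $x_n'\in[p,x_n]$ and $y_n'\in[p,y_n]$ be at distance $t$ from $p$. Both converge to the same point of the ray from $p$ to $\xi$. Thus $(x_n|y_n)_p\geq t-\frac12d_X(x'_n,y'_n)\to t$, and $t$ was arbitrary.
\end{proof}

From here on, the two kinds of space need not be distinguished.

\section{Some facts about hyperbolic graphs and fine graphs}

In this section we recall Bowditch's compactification and prove the weighted inequality. Graphs are connected and simplicial, with edges of length one and path metric $d$. Paths are edge paths. We write $|c|$ for the length of a path $c$ and $\overline c$ for its reverse. A \emph{circuit} is a subgraph homeomorphic to a circle.

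\begin{defn}
A graph is \emph{fine} if each edge lies in only finitely many circuits of each length. For a fine hyperbolic graph $K$ with vertex set $V$ and hyperbolic boundary $\partial K$, put $\Delta K=V\cup\partial K$. Let $\Delta_\infty K$ consist of $\partial K$ and the vertices of infinite degree. For $a\in\Delta K$ and a finite set $A\subset V-\{a\}$, put
\[M(a,A)=\set{b\in\Delta K}{\text{some geodesic from $a$ to $b$ misses $A$}}.\]
\end{defn}

\begin{lem}[Section 8, \cite{Bow12}]\label{bowditch}
Let $K$ be a fine hyperbolic graph. Any two points of $\Delta K$ are joined by a geodesic. There is a compact Hausdorff topology on $\Delta K$ in which the sets $M(a,A)$ form a neighborhood base at each point $a$.
\end{lem}

A vertex of finite degree is isolated, as one sees by taking $A$ to be its set of neighbors. If $K$ is countable, then $\Delta K$ is first countable and hence sequentially compact.

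The next lemma is the familiar fact behind Dehn's algorithm: in a hyperbolic space, a path that is locally geodesic on a large enough scale cannot close up.

\begin{lem}[See III.H.1.13 and III.H.2.6, \cite{BH99}]\label{dehn}
For each hyperbolic graph $K$ there is an integer $k\geq 2$ such that every closed path of positive length has a non-geodesic subpath of length at most $k$.
\end{lem}

Given a positive function $w$ on the edges of $K$, the \emph{weight} $w(c)$ of a finite path $c$ is the sum of $w$ over its edges, counted with multiplicity.

\begin{prop}\label{weights}
Let $K$ and $k$ be as in Lemma~\ref{dehn}. Suppose that
\[w(e)\leq\Bigl(1+\frac1{5k}\Bigr)w(e')\]
whenever $e$ and $e'$ lie in a common circuit of length at most $2k$. Then $w(\gamma)\leq 3w(c)$ for every finite geodesic $\gamma$ and every path $c$ with the same endpoints.
\end{prop}

\begin{proof}
Let $\phi$ be the distance from the initial vertex of $\gamma$. For a path $z$ with vertices $z_0,\dots,z_n$ and edges $e_1,\dots,e_n$, put
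\[J(z)=\sum_{i=1}^n w(e_i)\bigl(\phi(z_i)-\phi(z_{i-1})\bigr).\]
The increments of $\phi$ lie in $[-1,1]$, and along $\gamma$ they equal $1$. Therefore $J(\gamma\overline c)\geq w(\gamma)-w(c)$. We claim that
\begin{equation}\label{loop}
J(z)\leq\tfrac12w(z)\quad\text{for every closed path $z$.}
\end{equation}
For $z=\gamma\overline c$ this gives $w(\gamma)-w(c)\leq\frac12\bigl(w(\gamma)+w(c)\bigr)$, which is the proposition.

We prove \eqref{loop} by induction on $|z|$, the case $|z|=0$ being trivial. Let $\sigma$ be a shortest non-geodesic subpath of $z$, say from $x$ to $y$, and let $\tau$ be a geodesic from $x$ to $y$. Then $|\tau|<|\sigma|\leq k$, and every proper subpath of $\sigma$ is geodesic. No interior vertex $v$ of $\sigma$ lies on $\tau$, since that would give $|\sigma|=d(x,v)+d(v,y)=|\tau|$. So $\sigma\overline\tau$ is a circuit if $x\neq y$, and is one edge traversed back and forth if $x=y$. In either case there is $t>0$ such that all edges of $\sigma\overline\tau$ have weights between $t$ and $t+t/(5k)$.

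Let $z'$ be the shorter closed path obtained from $z$ by replacing $\sigma$ with $\tau$. The increments of $\phi$ around $\sigma\overline\tau$ sum to zero, so subtracting $t$ from each weight does not change $J(\sigma\overline\tau)$. Hence
\[J(z)-J(z')=J(\sigma\overline\tau)\leq 2k\cdot\frac{t}{5k}=\frac{2t}5.\]
On the other hand,
\[w(z)-w(z')\geq t|\sigma|-\Bigl(t+\frac t{5k}\Bigr)|\tau|\geq\frac{4t}5.\]
Thus \eqref{loop} for $z'$ implies \eqref{loop} for $z$.
\end{proof}

\section{The connection between $X$ and the coned off Cayley graph}

In this section we prove the one estimate that links the two geometries.

\begin{defn}
Let $\Gamma$ be the Cayley graph of $G$ for a finite generating set, and let $\PP$ be a finite collection of subgroups. The left cosets of members of $\PP$ are the \emph{peripheral cosets}. The \emph{coned off Cayley graph} $\hG$ is obtained from $\Gamma$ by adding, for each peripheral coset $Y$, a vertex $v_Y$ adjacent to every element of $Y$. We say that $G$ is \emph{hyperbolic relative to $\PP$} if $\hG$ is fine and hyperbolic. The \emph{relative boundary} is then
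\[\partial(G,\PP)=\Delta_\infty\hG=\partial\hG\cup\set{v_Y}{\text{$Y$ is infinite}}.\]
\end{defn}

\begin{rem}
In \cite{Tra13} the edges at $v_Y$ have length $1/2$. This does not affect the boundary, because uniformly quasigeodesic arcs define the same topology as geodesics \cite[Section 8]{Bow12}.
\end{rem}

We call the elements of $G$ the \emph{$G$--vertices} of $\hG$. Every edge contains a $G$--vertex, and there are finitely many $G$--orbits of edges.

For the rest of the paper, $G$, $\PP$ and $X$ are as in the Main Theorem. Since $X$ is geodesic and the action is proper and cocompact, $X$ is a proper space \cite[I.3.7 and I.8.4]{BH99}. Fix $o\in X$ and $D>0$ such that every point of $X$ is within $D$ of the orbit $Go$. We say that $g\in G$ is \emph{near} $x\in X$ if $d_X(go,x)\leq D$.

\begin{defn}
The \emph{limit set} $\partial Y\subset\partial X$ of a peripheral coset $Y$ consists of the classes of rays that stay within bounded distance of $Yo$. It is empty if $Y$ is finite. In the language of \cite{Tra13}, the points of one set $\partial Y$ are the peripheral limit points of one type.
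\end{defn}

\begin{defn}
A finite path in $\hG$ is \emph{$L$--efficient} if each subpath with endpoints $g,h\in G$ has length at most $L\,d_X(go,ho)+L$.
\end{defn}

The following lemma is the usual \v{S}varc--Milnor construction.

\begin{lem}\label{efficient}
There is a constant $L$ with the following properties.
\begin{enumerate}
\item Let $[x,y]$ be a geodesic in $X$, let $g$ be near $x$, and let $h$ be near $y$. Then $g$ is joined to $h$ by an $L$--efficient path in $\Gamma$ all of whose vertices $q$ satisfy $d_X\bigl(qo,[x,y]\bigr)\leq L$.
\item Every finite geodesic in $\hG$ is $L$--efficient.
\end{enumerate}
\end{lem}

\begin{proof}
Subdivide $[x,y]$ at points $x=x_0,\dots,x_n=y$, with $n\geq1$, in steps of length $1$ except for a last step of length at most $1$. Choose $g_i$ near $x_i$, with $g_0=g$ and $g_n=h$. By properness the elements $g_{i-1}^{-1}g_i$ lie in a fixed finite set. So there is a uniform $N$ such that $g_{i-1}$ is joined to $g_i$ by a path in $\Gamma$ of length at most $N$ whose vertices $q$ satisfy $d_X(qo,x_i)\leq N$. Concatenate these pieces. A subpath from the $i$th piece to the $j$th has length at most $N(j-i+1)$, and the images of its endpoints in $X$ are at least $j-i-1-2N$ apart. This proves (1). In particular $d(g,h)\leq L\,d_X(go,ho)+L$ for all $g,h\in G$, which gives (2).
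\end{proof}

\begin{prop}\label{quad}
There is a constant $R$ such that the following holds, where for $u\in G$ we write $A_u$ for the finite set $\set{q\in G}{d_X(uo,qo)\leq R}$.

Let $[x,y]$ be a geodesic in $X$, let $g$ be near $x$, and let $h$ be near $y$. Let $a,b\in\Delta\hG$, and let $\alpha$, $\beta$, $\gamma$ be geodesics in $\hG$ from $a$ to $g$, from $h$ to $b$, and from $a$ to $b$, respectively. If $u$ is a $G$--vertex of $\gamma$ and $(\alpha\cup\beta)\cap A_u\subset\{g,h\}$, then
\[d_X\bigl(uo,[x,y]\bigr)\leq R.\]
\end{prop}

\begin{proof}
We first choose the constants. Let $k$ be given by Lemma~\ref{dehn} for $\hG$. By fineness there are finitely many $G$--orbits of circuits of length at most $2k$. Hence there is $m$ such that $d_X(qo,q'o)\leq m$ for any two $G$--vertices $q,q'$ of such a circuit. Choose $\lambda\in(0,1)$ with $\lambda^{-m}\leq1+1/(5k)$, and then a positive integer $n$ with
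\begin{equation}\label{tail}
\sum_{r=n+1}^\infty(2Lr+L+2)\,\lambda^{r-1}<\frac1{15}.
\end{equation}
Put $R=n+L$.

Given $u$, let $\ell(e)$ be the least value of $d_X(uo,qo)$ over the $G$--vertices $q$ of an edge $e$, and put $w(e)=\lambda^{\ell(e)}$. By the choice of $\lambda$, Proposition~\ref{weights} applies to $w$. The edges at $u$ have weight $1$.

An $L$--efficient path traverses at most $2Lr+L+2$ edges with $\ell(e)\leq r$. Indeed, all but at most two of them lie between the first and the last of its $G$--vertices $q$ with $d_X(uo,qo)\leq r$. Call a path \emph{remote} if all of its $G$--vertices $q$ satisfy $d_X(uo,qo)>n$. Grouping edges according to the integer $r$ with $r-1<\ell(e)\leq r$, we see from \eqref{tail} that a remote $L$--efficient path has weight less than $1/15$.

Now suppose that $d_X\bigl(uo,[x,y]\bigr)>R$. Then the path $c$ from $g$ to $h$ given by Lemma~\ref{efficient} is remote. So are $\alpha$ and $\beta$, because each of their $G$--vertices lies on $c$ or outside $A_u$. In particular $u$ is not an endpoint of $\gamma$.

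If $a\in\partial\hG$, we cut off the corner at $a$ as follows. The ends of $\gamma$ and $\alpha$ at $a$ are at finite Hausdorff distance, so they are joined by geodesics of bounded length arbitrarily far from $u$ in $\hG$. Take one that leaves $\gamma$ between $a$ and $u$ and misses the finite set $A_u$. It is remote. Discard the parts of $\gamma$ and $\alpha$ beyond it. Do the same at $b$ if $b\in\partial\hG$.

In all cases we obtain a finite geodesic $\gamma'\subset\gamma$ that contains an edge at $u$, and whose endpoints are joined by a concatenation $c'$ of at most five remote $L$--efficient paths. Proposition~\ref{weights} gives
\[1\leq w(\gamma')\leq 3w(c')<3\cdot\frac5{15}=1,\]
a contradiction.
\end{proof}

\section{Main Theorem}

In this section we construct the map $f\colon\partial X\to\partial(G,\PP)$ and find its fibers. Limits of orbit points are taken in $\overline X$, and limits of group elements in $\Delta\hG$. Every $\xi\in\partial X$ is a limit of orbit points: take $g_n$ near $\rho(n)$, where $\rho$ is a ray to $\xi$.

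\begin{lem}\label{define}
For each $\xi\in\partial X$ there is a point $f(\xi)\in\partial(G,\PP)$ such that $g_n\to f(\xi)$ whenever $g_no\to\xi$.
\end{lem}

\begin{proof}
Suppose that $g_no\to\xi$ and $h_no\to\xi$, and that $g_n\to a$ and $h_n\to b$. Since $\Delta\hG$ is sequentially compact, it suffices to show that $a=b\in\partial(G,\PP)$. Neither sequence is eventually constant, so $a$ and $b$ are not isolated. Hence they lie in $\partial(G,\PP)$.

If $a\neq b$, then a geodesic from $a$ to $b$ contains a $G$--vertex $u$. For all large $n$ we have $g_n\in M(a,A_u)$ and $h_n\in M(b,A_u)$. Proposition~\ref{quad} then gives $d_X\bigl(uo,[g_no,h_no]\bigr)\leq R$, contrary to Lemma~\ref{escape}.
\end{proof}

\begin{lem}\label{formal}
The map $f$ is $G$--equivariant, continuous and surjective.
\end{lem}

\begin{proof}
Equivariance holds because $G$ acts by homeomorphisms on both $\overline X$ and $\Delta\hG$.

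Let $W$ be a closed neighborhood of $f(\xi)$ in $\Delta\hG$. By Lemma~\ref{define}, $\xi$ has an open neighborhood $U$ in $\overline X$ such that $go\in U$ implies $g\in W$. Each $\eta\in U\cap\partial X$ is a limit of orbit points in $U$, so $f(\eta)\in W$. Closed neighborhoods form a neighborhood base in a compact Hausdorff space, so $f$ is continuous.

Each $a\in\partial(G,\PP)$ is a limit of distinct elements $g_n\in G$. Indeed, by the definition of $M(a,A)$ we may take distinct elements of $Y$ if $a=v_Y$, and the $G$--vertices of a ray to $a$ if $a\in\partial\hG$. By properness a subsequence of $(g_no)$ converges to some $\xi\in\partial X$, and then $f(\xi)=a$.
\end{proof}

Both kinds of fiber are found with the help of the next lemma.

\begin{lem}\label{ray}
Let $\rho$ be a ray in $X$ to $\xi$, and let $g$ be near $\rho(0)$. If $u$ is a $G$--vertex of a geodesic from $g$ to $f(\xi)$, then $d_X(uo,\rho)\leq R$.
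\end{lem}

\begin{proof}
Choose $h_n$ near $\rho(n)$. Then $h_n\to f(\xi)$, so for some $n$ there is a geodesic $\beta$ from $h_n$ to $f(\xi)$ that misses $A_u$. Apply Proposition~\ref{quad} to $\rho([0,n])$, with $\alpha$ the constant path at $g$.
\end{proof}

\begin{prop}\label{conical}
If $a\in\partial\hG$, then $f^{-1}(a)$ is a single point.
\end{prop}

\begin{proof}
The fiber is nonempty by Lemma~\ref{formal}. Let $u_0,u_1,\dots$ be the $G$--vertices of a geodesic ray to $a$. Suppose $f(\xi)=a$, and let $\rho$ be a ray from $u_0o$ to $\xi$. The points $u_no$ leave every bounded set, and by Lemma~\ref{ray} they lie within $R$ of $\rho$. Hence $\xi=\lim u_no$, so $a$ determines $\xi$.
\end{proof}

\begin{prop}\label{parabolic}
If $Y$ is an infinite peripheral coset, then $f^{-1}(v_Y)=\partial Y$.
\end{prop}

\begin{proof}
If $\xi\in\partial Y$, then $g_no\to\xi$ for some distinct elements $g_n\in Y$. These converge to $v_Y$, so $f(\xi)=v_Y$.

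Conversely, suppose $f(\xi)=v_Y$. Choose $h\in Y$ and a ray $\rho$ from $ho$ to $\xi$. Fix $t\geq0$, and choose $g$ near $\rho(t)$. On a geodesic from $g$ to $v_Y$, let $u\in Y$ be the vertex just before $v_Y$. We show that $\rho$ passes within $R$ of $uo$ both before and after time $t$.

Apply Proposition~\ref{quad} to the segment of $\rho$ from $\rho(t)$ back to $\rho(0)$, with $\alpha$ the constant path at $g$ and $\beta$ the edge from $h$ to $v_Y$. The only $G$--vertices of $\alpha\cup\beta$ are $g$ and $h$, so there is $t_1\leq t$ with $d_X\bigl(uo,\rho(t_1)\bigr)\leq R$. Lemma~\ref{ray}, applied to the subray from $\rho(t)$, gives $t_2\geq t$ with $d_X\bigl(uo,\rho(t_2)\bigr)\leq R$.

Since $\rho$ is geodesic, $t_2-t_1\leq2R$. So $t$ is within $R$ of $t_1$ or $t_2$, and $d_X\bigl(uo,\rho(t)\bigr)\leq2R$. Thus all of $\rho$ lies within $2R$ of $Yo$, and $\xi\in\partial Y$.
\end{proof}

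\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{formal}, $f$ is a continuous $G$--equivariant surjection from the compact space $\partial X$ to the Hausdorff space $\partial(G,\PP)$. It is therefore a quotient map. By Propositions~\ref{conical} and~\ref{parabolic}, its fibers are the nonempty limit sets $\partial Y$ and the single points outside them. Hence $f$ induces the required $G$--equivariant homeomorphism.
\end{proof}

\end{document}
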